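\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{L_{\mathrm F}}
\newcommand{\B}{L_{\mathrm B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks[2]
\title[The Yukawa transition by symmetrization]{On the BCC to FCC transition in the
three-dimensional Yukawa lattice model: a proof by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Luo and Wei proved that, among three-dimensional lattices of unit
covolume, the Yukawa energy is minimized by BCC below a critical
screening parameter, by FCC above it, and by exactly these two lattices
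at the critical value. Their proof uses interval arithmetic on more than
$90{,}000$ five-dimensional boxes. We give a proof that needs no computer.
Selling reduction and two shears show that a minimizer is body-centred
orthorhombic. Convexity properties of Jacobi theta functions place it on
the Bain path, where the energy has a positive fourth derivative.
The largest numerical verification is a table with eight rows.
\end{abstract}
\maketitle

\section{Introduction and main result}
Particles that repel through a screened Coulomb force are observed
numerically to form a body-centred cubic (BCC) crystal when the screening
is weak, and a face-centred cubic (FCC) crystal when it is
strong~\cite{RKG}. Luo and Wei~\cite{LW} recently established this picture
for Bravais lattices at zero temperature. This paper gives a simpler
proof of their theorem.

For a lattice $L\subset\R^3$, let $|L|$ be its covolume and $L^*$ its dual.
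For $\kappa,t>0$ put
\[
 E_\kappa(L)=\frac12\sum_{v\in L\setminus\{0\}}\frac{e^{-\kappa|v|}}{|v|},
 \qquad \Theta(t,L)=\sum_{v\in L}e^{-\pi t|v|^2}.
\]
The FCC and BCC lattices of covolume one are
\[
 \F=2^{-1/3}\{m\in\Z^3:m_1+m_2+m_3\in2\Z\},\qquad \B=\F^*.
\]
Orthogonally equivalent lattices are regarded as equal.

\begin{theorem}[Luo--Wei]\label{thm:main}
The equation
\begin{equation}\label{eq:root}
 \int_1^\infty\bigl(\Theta(t,\B)-\Theta(t,\F)\bigr)
 \bigl[t^{-1/2}e^{-\kappa^2/(4\pi t)}-e^{-\kappa^2t/(4\pi)}\bigr]dt=0
\end{equation}
is equivalent to $E_\kappa(\B)=E_\kappa(\F)$ and has exactly one positive
solution $\kappa_*$. One has $\kappa_*<\sqrt\pi$ and
\[
 \argmin_{|L|=1}E_\kappa(L)=
 \begin{cases}
 \{\B\},&0<\kappa<\kappa_*,\\
 \{\B,\F\},&\kappa=\kappa_*,\\
 \{\F\},&\kappa>\kappa_*.
 \end{cases}
\]
At density $\varrho$ the minimizers are these lattices dilated by
$\varrho^{-1/3}$, and the threshold is $\varrho^{1/3}\kappa_*$.
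\end{theorem}

The root of \eqref{eq:root} is evaluated in \cite{LW} as
$\kappa_*\approx1.71792186846990$. We neither use nor recompute this decimal.

The proof in \cite{LW} follows the local--global scheme of
Sarnak--Str\"ombergsson~\cite{SS}. It verifies Taylor estimates on $1025$
parameter intervals, a comparison on $91{,}268$ boxes of lattice shapes,
and the ordering of the two cubic theta functions on $3000$ cells.
Coverings of the same kind are used for the theta and Epstein
functions~\cite{LWSS,QCHL} and for the Coulomb energy~\cite{MN}.
None of these results is used below.

Our method is closer to Montgomery's planar argument~\cite{Mon}, in which
a shear lowers the energy because its first Fourier mode dominates the
others. B\'etermin--Petrache~\cite{BP} studied shifts of layers in higher
dimensions. In recent computer-assisted work on three-site Coulomb
systems, Luo--Wei~\cite{LW3} shift layers to a half-period and identify
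BCC from the resulting reflections. That paper also uses the
differentiated Poisson formula, and a reduction of three variables to the
case where two are equal. Both devices appear here too.

Several other ingredients are classical. Selling parameters were applied
to a lattice optimization problem by Barnes--Sloane~\cite{BS}. Summing
along columns with Bessel functions is standard in
electrostatics~\cite{Lek}. Logarithmic derivatives of Jacobi theta
functions were used for rectangular lattices by
Faulhuber--Steinerberger~\cite{FS}, and the sign of a Hermite remainder is
a basic tool of Cohn--Kumar~\cite{CK}. From \cite{LW} we take the integral
representation, the logarithmic tangent and shell averaging in
Section~\ref{sec:selling}, and the crossing argument in
Section~\ref{sec:transition}; their proofs are included.

We fix a minimizer and remove its five shape parameters in turn. An
inequality for Selling parameters selects a lattice vector, and a shear
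along it removes two parameters. A second shear removes the third, and a
deformation of the orthorhombic cell removes the fourth. What remains is
the Bain path from $\B$ to $\F$. Both ends of this path are critical
points, so a positive fourth derivative excludes an interior minimum.
The very small energy differences along the path are never computed,
which is why low precision suffices. Every numerical inequality below
concerns elementary functions and can be checked on a pocket calculator.

Sections~\ref{sec:rep} and~\ref{sec:selling} contain the a priori bounds.
The shears are carried out in Section~\ref{sec:shear}, and the last two
parameters are treated in Section~\ref{sec:bain}.
Section~\ref{sec:transition} locates the transition.
Three numerical lemmas for the shears are proved in
Appendix~\ref{app}.

\section{Integral representation and short vectors}\label{sec:rep}
From now on lattices in $\R^3$ have covolume one. Write
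$\theta_L(t)=\Theta(t,L)-1$ and
\[
 \mu=\frac{\kappa^2}{4\pi},\qquad W_1(t)=t^{-1/2}e^{-\mu/t},\qquad W_2(t)=e^{-\mu t}.
\]
We have $e^{-\kappa r}/r=\int_0^\infty W_1(t)e^{-\pi tr^2}dt$. Applying
Poisson's formula $\Theta(t,L)=t^{-3/2}\Theta(1/t,L^*)$ on $(0,1)$ gives
\begin{equation}\label{eq:split}
 2E_\kappa(L)=\int_0^\infty W_1\theta_L\,dt
 =\int_1^\infty(W_1\theta_L+W_2\theta_{L^*})\,dt+C_\kappa,
\end{equation}
where $C_\kappa$ does not depend on $L$.

The lattice $\F$ has $N_n=12,6,24,12,24,\dots$ vectors of squared length
$2^{1/3}n$. The lattice $\B$ has $8,6,12,24,8,\dots$ vectors of squared
length $2^{-4/3}n$ for $n=3,4,8,11,12,\dots$. Fixing two coordinates shows
that both multiplicities are below $30n$, which controls the tails of
the shell sums used below.

\begin{proposition}\label{prop:short}
The minimum of $E_\kappa$ is attained. Let $L$ be a minimizer.
\begin{enumerate}
\item Any six distinct pairs $\pm u_i$ of nonzero vectors of $L$ satisfy
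\[
 \sum_{i=1}^6e^{-\pi|u_i|^2}<6e^{-5\pi/4}<0.11822 .
\]
In particular, $|u|^2>0.679$ for every nonzero $u\in L$.
\item Every primitive $v\in L^*$ satisfies $|v|^2>0.79$.
\end{enumerate}
\end{proposition}

Both statements come from the following criterion, whose hypothesis
does not involve the dual lattice.

\begin{lemma}\label{lem:barrier}
Put $H(t)=12e^{-5\pi t/4}$. If $\theta_L\ge H$ on $[1,\infty)$, then
$E_\kappa(L)>E_\kappa(\F)$.
\end{lemma}
\begin{proof}
We have $\theta_{\B}(1)=\theta_{\F}(1)<0.2316$ and $H(1)>0.2364$.
Since $2^{1/3}>5/4$, it follows that $H>\theta_{\F}$ on $[1,\infty)$.

Let $x=-\theta_L'(1)/\theta_L(1)$, and define $x^*$ likewise for $L^*$.
Poisson's formula and its derivative at $t=1$ give
\[
 \theta_{L^*}(1)=\theta_L(1),\qquad
 x+x^*=\frac32\Bigl(1+\frac1{\theta_L(1)}\Bigr)<\frac{5\pi}2 .
\]
Put $\xi=\max\{5\pi/4-x,0\}$. The hypothesis and the log-convexity of
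$\theta_L$ and $\theta_{L^*}$ yield $\theta_L\ge He^{\xi(t-1)}$ and
$\theta_{L^*}\ge He^{-\xi(t-1)}$ for $t\ge1$. By the AM--GM inequality,
\[
 t^{-1/2}(\theta_L-\theta_{\F})+\theta_{L^*}
 \ge H\,(2t^{-1/4}-t^{-1/2})\ge H\Bigl(1-\frac{(t-1)^2}{16}\Bigr).
\]
Since $W_1\ge t^{-1/2}W_2$ and $\theta_L\ge\theta_{\F}$, formula
\eqref{eq:split} gives
\[
 2E_\kappa(L)-2E_\kappa(\F)\ge\int_1^\infty W_2HJ\,dt,\qquad
 J=1-\frac{(t-1)^2}{16}-\frac{\theta_{\B}}H .
\]
The function $J$ is concave, positive at $1$, and eventually negative.
So it changes sign once, at some $t_0$. As $W_2$ decreases, the last
integral is at least $W_2(t_0)\int_1^\infty HJ\,dt$. Termwise integration
gives $\int_1^\infty HJ\,dt>0.0597-0.0591>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
The energy is continuous and tends to infinity as the shortest vector
tends to zero. Mahler's compactness theorem therefore gives a minimizer.

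If (1) failed, the power mean inequality would give $\theta_L\ge H$ on
$[1,\infty)$, contrary to Lemma~\ref{lem:barrier}.

For (2) we use Montgomery's theorem~\cite{Mon}: for every $t>0$, the
hexagonal lattice minimizes $\sum e^{-\pi t|u|^2}$ among planar lattices
of given covolume. The planar lattice $L\cap v^\perp$ has covolume $|v|$,
so $\theta_L(t)\ge6e^{-2\pi t|v|/\sqrt3}$. If $|v|^2\le0.79$, this is at
least $6e^{-3.225t}$, which exceeds $H(t)$ for $t\ge1$.
\end{proof}

\section{Reduction by Selling parameters}\label{sec:selling}
Every three-dimensional lattice has an obtuse superbase~\cite{CS}. Thus
$L^*$ is generated by vectors $v_0,\dots,v_3$ with sum zero and
$p_{ij}=-v_i\cdot v_j\ge0$ for $i\ne j$. Put
\[
 S=\sum_{i<j}p_{ij},\qquad g=\min_{i<j}p_{ij}.
\]

\begin{proposition}\label{prop:selling}
Let $L$ minimize $E_\kappa$. Then $S+1.28g\le2.925$.
If $L\ne\F$, then also $\kappa S\le34$.
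\end{proposition}

For the proof we average over the edges of the tetrahedron dual to the
superbase. Define $u_{ij}\in L$ by $u_{ij}\cdot v_k=\delta_{ik}-\delta_{jk}$,
and put $R_{ij}=|u_{ij}|^2$. These six vectors are the edges of a
tetrahedron, and they generate $L$.

\begin{lemma}\label{lem:foster}
With sums over $i<j$,
\[
 \sum p_{ij}u_{ij}u_{ij}^T=I,\qquad \sum p_{ij}R_{ij}=3,\qquad
 (p_{ij}+g)R_{ij}\le1 .
\]
\end{lemma}
\begin{proof}
For $x=\sum x_kv_k$ we have $u_{ij}\cdot x=x_i-x_j$ and
$|x|^2=\sum p_{ij}(x_i-x_j)^2$. This is the first identity. Its trace is
the second, which is Foster's identity for electrical
networks~\cite{Fos}. Now take $x=u_{ij}$, so that $x_i-x_j=R_{ij}=|x|^2$.
The edge $ij$ contributes $p_{ij}R_{ij}^2$ to $|x|^2$, and each of the two
paths $i,k,j$ contributes at least $gR_{ij}^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:selling}]
The function $y\mapsto e^{-\pi/y}$ is convex for $y\le\pi/2$. Its tangents
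at $\pi/y=2.992$ and $\pi/y=4.14$ show that, for $R>0.679$,
\[
 e^{-\pi R}\ge\frac{0.143}R-0.1,\qquad e^{-\pi R}\ge\frac{0.0868}R-0.05 .
\]
For each edge, combine these with the weights $(p-g)R$ and $2gR$. By
Lemma~\ref{lem:foster} the weights have sum at most one, so
\[
 e^{-\pi R}\ge0.143(p-g)+0.1736g-0.1pR .
\]
Summing over the edges and using Proposition~\ref{prop:short} gives
$0.11822>0.143S+0.1836g-0.3$. This implies the first assertion.

For the second, let $q=2^{1/3}$. Let $f_{ij}$ be the edges of a regular
tetrahedron generating $\F$, so that $|f_{ij}|^2=q$ and
$\sum f_{ij}f_{ij}^T=2qI$. Write $u_{ij}=Mf_{ij}$ with $|\det M|=1$.
By Lemma~\ref{lem:foster},
\[
 Y:=(M^TM)^{-1}=\sum p_{ij}f_{ij}f_{ij}^T,\qquad \det Y=1,\qquad\tr Y=qS .
\]
Put $\delta=1-3/(qS)$. If $L\ne\F$, then $Y\ne I$, and so $0<\delta<0.186$.

We first bound the spread of the $p_{ij}$ in terms of $\delta$. Put
$\xi_{ij}=6p_{ij}/S-1$, $\chi=\frac16\sum\xi_{ij}^2$, and
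\[
 N=(1-\delta)Y-I=\frac1{2q}\sum\xi_{ij}f_{ij}f_{ij}^T,\qquad \tr N^2=6z^2,\quad z\ge0 .
\]
The Gram matrix of the six matrices $f_{ij}f_{ij}^T/q$ has entries $1$,
$1/4$, $0$ for equal, adjacent and opposite edges. Its least eigenvalue
is $1/2$, so $\chi\le8z^2$. Since $N$ is traceless and $I+N$ is positive
definite, we have $z\le1$ and
$(1-\delta)^3=\det(I+N)\le1-3z^2+2z^3$.
On $[0,1]$ the function $(1+8z^2)(1-2z/3)^2$ is least at
$z=(3-\sqrt5)/8$, where it exceeds $0.94$. Hence
\begin{equation}\label{eq:entropy}
\begin{split}
 \log(1+\chi)&\le\frac{8z^2}{\sqrt{1+8z^2}}\le8.26\Bigl(z^2-\frac{2z^3}3\Bigr)\\
 &\le8.26\Bigl(\delta-\delta^2+\frac{\delta^3}3\Bigr)\le8.39\,\delta(1-\delta).
\end{split}
\end{equation}

Suppose that $\kappa S>34$. Put $s=\kappa\sqrt q$ and $\beta=(s+1)/2$.
Then $s>16.02(1-\delta)>13$ and $\beta>8.51(1-\delta)$.
The function $f(R)=e^{-\kappa\sqrt R}/\sqrt R$ is log-convex, so
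$f(R)\ge f(q)e^{\beta(1-R/q)}$. The weights $\omega_{ij}=p_{ij}/S$ satisfy
$\sum\omega_{ij}R_{ij}=q(1-\delta)$. Two applications of Jensen's
inequality with these weights give
\[
 \sum f(R_{ij})\ge6f(q)\exp\Bigl(\beta\delta-\sum\omega_{ij}\log(6\omega_{ij})\Bigr)
 \ge6f(q)\bigl(1+\beta\delta-\log(1+\chi)\bigr).
\]

By cubic symmetry, $M$ multiplies the mean squared length on every shell
of $\F$ by $\frac13\tr Y^{-1}\le(\frac13\tr Y)^2=(1-\delta)^{-2}$.
As $f$ is convex and decreasing, its mean over the image of the $n$th
shell is at least
\[
 f\bigl(nq(1-\delta)^{-2}\bigr)\ge f(nq)\bigl(1-(1+s\sqrt n)\delta\bigr)
 \ge f(nq)-2\beta\delta f(q)e^{-s(\sqrt n-1)} .
\]
Finally, $\sum_{n\ge2}N_ne^{-13(\sqrt n-1)}<0.03$. Therefore
\[
 E_\kappa(L)-E_\kappa(\F)\ge6f(q)\bigl(0.995\beta\delta-\log(1+\chi)\bigr).
\]
This is positive by \eqref{eq:entropy}, contradicting minimality.
\end{proof}

\section{The comparison under shears}\label{sec:shear}
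For $abc=4$, define the body-centred orthorhombic lattice
\[
 L(a,b,c)=\bigl\{(\sqrt a\,m_1,\sqrt b\,m_2,\sqrt c\,m_3):m\in\Gamma\bigr\},
 \qquad\Gamma=\Z^3\cup(\Z+\tfrac12)^3 .
\]

\begin{proposition}\label{prop:ortho}
Every minimizer $L\ne\F$ equals some $L(a,b,c)$ with
$0.88<a\le b\le c\le2b$.
\end{proposition}

We view a lattice as a family of parallel columns and slide the columns
along their common direction. Let $u\in L$ be primitive, and let
$\Lambda$ be the projection of $L$ to $u^\perp$. Then
\[
 L=L_\varphi=\{w+hu:w\in\Lambda,\ h\equiv\varphi(w)\bmod1\}
\]
for a homomorphism $\varphi:\Lambda\to\R/\Z$. Every such homomorphism
gives a lattice of covolume one. With $K_0$ the modified Bessel function,
put
\begin{gather}
 \ell_w=\frac{2\pi|w|}{|u|},\qquad
 \gamma_k=\Bigl(k^2+\frac{\kappa^2|u|^2}{4\pi^2}\Bigr)^{1/2},\notag\\
 A(\ell)=K_0(\gamma_1\ell)-\sum_{k\ge2\text{ even}}k^2K_0(\gamma_k\ell),\qquad
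 B(\ell)=\sum_{k\ge1}k^2K_0(\gamma_k\ell).\label{eq:AB}
\end{gather}
A primed sum runs over pairs $\pm w\ne0$.

\begin{lemma}\label{lem:shear}
Let $\varphi=\varphi_0+\psi$, where $\varphi_0$ is a homomorphism with values
in $\{0,\frac12\}$. Then
\[
 \frac{|u|}8\bigl(E_\kappa(L_\varphi)-E_\kappa(L_{\varphi_0})\bigr)\ge
 \sideset{}{'}\sum_{\varphi_0(w)=1/2}A(\ell_w)\sin^2\pi\psi(w)
 -\sideset{}{'}\sum_{\varphi_0(w)=0}B(\ell_w)\sin^2\pi\psi(w).
\]
\end{lemma}
\begin{proof}
Along a line at distance $|w|$ from the origin, the potential has Fourier
transform $2K_0(|w|\sqrt{\kappa^2+\xi^2})$. Poisson summation on each column
gives
\[
 E_\kappa(L_\varphi)=\text{const}+\frac4{|u|}\sideset{}{'}\sum_w\sum_{k\ge1}
 K_0(\gamma_k\ell_w)\cos2\pi k\varphi(w).
\]
Subtract the same formula for $\varphi_0$ and use
$0\le\sin^2kx\le k^2\sin^2x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ortho}]
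\emph{The first shear.}
Number the superbase so that $p_{01}=g$ and $r:=|v_0|^2\le r':=|v_1|^2$.
Then $r=p_{01}+p_{02}+p_{03}$ and $r+r'=S+g-p_{23}\le S$.
Propositions~\ref{prop:short} and~\ref{prop:selling} give
\begin{equation}\label{eq:polytope}
 0.79\le r\le r',\qquad 0\le3g\le r,\qquad r+r'+1.28g\le2.925 .
\end{equation}
Take $u=u_{23}$. It is orthogonal to $v_0$ and $v_1$, and
$a:=|u|^2=rr'-g^2$. Thus $\kappa|u|\le\kappa S/2\le17$ and $\gamma_1\le2.885$.

Write $u_{12}=w_1+\varphi_1u$ and $u_{20}=w_2+\varphi_2u$ with $w_i\perp u$.
Then $(w_1,-w_2)$ is the basis of $\Lambda$ dual to $(v_1,v_0)$.
Hence $w=mw_1+nw_2$ has
\begin{equation}\label{eq:lmn}
 \ell_w=\ell_{m,n}:=\frac{2\pi}{rr'-g^2}\sqrt{rm^2+r'n^2-2gmn}.
\end{equation}
Apply Lemma~\ref{lem:shear} with $\varphi_0(w)=(m+n)/2$. By
Lemma~\ref{lem:first}, the right side is positive unless $\psi=0$.
Minimality therefore forces $\varphi_1,\varphi_2\in\frac12+\Z$.

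Put $r_3=r+r'-2g$. In the coordinates
$m_1u+m_2(w_1+w_2)+m_3(w_1-w_2)$, the lattice $L$ is now $\Gamma$ with the
quadratic form
\begin{equation}\label{eq:mono}
 am_1^2+b(m_2+\sigma m_3)^2+cm_3^2,\qquad
 b=\frac{r_3}a,\quad c=\frac4{r_3},\quad\sigma=\frac{r-r'}{r_3}\in(-1,0].
\end{equation}

The projection of $v_2-v_3$ to $u^\perp$ is
$(2\varphi_2-1)v_0-(2\varphi_1+1)v_1$, and its coefficients are even integers.
On the other hand,
\[
 |(v_2-v_3)\cdot v_i|=|p_{i3}-p_{i2}|\le|v_i|^2-g\qquad(i=0,1).
\]
Taking $i$ with the larger coefficient shows that both coefficients have
modulus at most one. So they vanish, and $v_2-v_3=2u/a$. Together with
$|v_2+v_3|^2=r_3$, this gives
\begin{equation}\label{eq:p23}
 g\le p_{23}=\frac1a-\frac{r_3}4,\qquad
 S=g+\frac1a+\frac{3r_3}4\ge\sqrt{3b}.
\end{equation}

\emph{The second shear.}
We now use columns in the $m_2$ direction, whose period is $\sqrt b$.
By \eqref{eq:p23}, $\kappa\sqrt b\le34/\sqrt3$, so $\gamma_1\le3.29$.
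Put $\alpha=a/b=a^2/r_3$ and $\zeta=c/b=4a/r_3^2$. We claim that
\begin{equation}\label{eq:az}
 0.27\le\alpha\le\zeta,\qquad\zeta\ge0.78,\qquad\alpha+\zeta\ge1.27 .
\end{equation}
The inequality $\alpha\le\zeta$ follows from \eqref{eq:p23}. If $r_3\le1.65$,
then $a>0.679$ gives $\alpha>0.279$ and $\zeta>0.997$.
If $1.65\le r_3\le2.925$, we use
\[
 a-0.79(r_3-0.79)=(r-0.79)(r'-0.79)+g(1.58-g)\ge0 .
\]
At $r_3=1.65$, the resulting lower bounds for $\alpha$ and $\zeta$ again
exceed $0.279$ and $0.997$. The first has slope greater than $0.48$. The
second has slope between $-0.19$ and $0$, and exceeds $0.78$ at $2.925$.
This proves \eqref{eq:az}.

The column $(m_1,m_3)$ has $\ell_w=2\pi(\alpha m_1^2+\zeta m_3^2)^{1/2}$ and
$\varphi=m_3+\sigma m_3$. Take $\varphi_0=m_3$ and put $X=\sin(\pi\sigma/2)$.
By Lemma~\ref{lem:second}, all terms in the first sum of
Lemma~\ref{lem:shear} are nonnegative. We keep those with
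$(m_1,m_3)=(\pm\frac12,\frac12)$. In the second sum we use
$\sin^2\pi\sigma n\le4n^2X^2$. The right side is then at least
\[
 2X^2\Bigl\{A\bigl(\pi\sqrt{\alpha+\zeta}\bigr)
 -2\sum_{m\in\Z,\,n\ge1}n^2B\bigl(2\pi\sqrt{\alpha m^2+\zeta n^2}\bigr)\Bigr\}.
\]
The expression in braces is positive by Lemma~\ref{lem:second}.
Hence $\sigma=0$ and $L=L(a,b,c)$.

\emph{The side lengths.}
Now $r=r'$, so $c/b=(r+g)/(r-g)\in[1,2]$. Also
$1/b=r_3/4+g\le1/a$ by \eqref{eq:p23}. From $b\le c\le2b$ we get
$b+c\le3\sqrt{2/a}$. Proposition~\ref{prop:short}, applied to $(1,0,0)$
and $(\frac12,\pm\frac12,\pm\frac12)$, gives
\[
 e^{-\pi a}+4e^{-\pi(a+3\sqrt{2/a})/4}<0.11822 .
\]
On $[0.679,0.88]$ the two terms have derivatives less than $-0.19$ and
$0.13$ respectively, so their sum decreases. It exceeds $0.12$ at $a=0.88$.
Thus $a>0.88$.
\end{proof}

\section{The orthorhombic and tetragonal comparisons}\label{sec:bain}
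This section removes the last two parameters.

\begin{theorem}\label{thm:two}
For every $\kappa>0$, each minimizer of $E_\kappa$ is $\B$ or $\F$.
\end{theorem}

We first deform $(a,b,c)$ with $a+b+c$ and $abc$ fixed. For distinct
$a,b,c$, the vector field
\[
 V=-\sum_{\rm cyc}\frac a{(a-b)(a-c)}\,\partial_a
\]
annihilates these two functions and satisfies $V(ab+bc+ca)=1$.

\begin{lemma}\label{lem:V}
If $0.88\le a<b<c\le2b$, then $V\Theta(t,L(a,b,c))>0$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $\vartheta_3(x)$ and $\vartheta_2(x)$ be the sums of $e^{-\pi xn^2}$ over
$\Z$ and over $\Z+\frac12$. With $Q=e^{-\pi x}$, Jacobi's product formulas
give
\begin{equation}\label{eq:logs}
 \log\vartheta_3=\sum_{n\text{ odd}}\frac{2Q^n}{n(1+Q^n)},\qquad
 \log\vartheta_2=\log2-\frac{\pi x}4+\sum_{n\ge1}\frac{Q^{2n}}{n(1+Q^{2n})}.
\end{equation}

\emph{The case $t\ge1$.}
We have
\[
 \Theta=\vartheta_3(ta)\vartheta_3(tb)\vartheta_3(tc)
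 +\vartheta_2(ta)\vartheta_2(tb)\vartheta_2(tc).
\]
For any $\phi$, the quantity $V(\phi(a)+\phi(b)+\phi(c))$ is the second
divided difference of $-x\phi'(x)$ at $a,b,c$. By \eqref{eq:logs},
\[
 -x(\log\vartheta_3)'=\frac{\pi x}2\sum_{n\text{ odd}}\sech^2\frac{n\pi x}2,\qquad
 -x(\log\vartheta_2)'=\frac{\pi x}4+\frac{\pi x}2\sum_{n\ge1}\sech^2n\pi x .
\]
The function $y\sech^2y$ is strictly convex where
$y(3\tanh y-\coth y)>2$, in particular for $y\ge0.44\pi$. So both
displayed functions are strictly convex for $x\ge0.88$, and $V$ increases
each of the two products.

\emph{The case $t\le1$.}
Put $(y_1,y_2,y_3)=\frac\pi t(\frac1a,\frac1b,\frac1c)$ and $z=\sqrt{y_2y_3}$.
The hypotheses give $y_1>y_2>y_3\ge y_2/2$ and
\[
 z^2y_1\ge7.75,\qquad z\ge0.412y_1,\qquad z\ge1.473,\qquad
 y_1\ge1.978,\qquad y_3\ge1.04 .
\]
Let $T_0(y)=\vartheta_3(4y/\pi)$ and $T_1(y)=\vartheta_2(4y/\pi)$.
By Poisson's formula, $t^{3/2}\Theta=\Sigma_0+\Sigma_1$, where
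\[
 \Sigma_0=\prod_iT_0(y_i),\qquad
 \Sigma_1=\prod_iT_1(y_i)\sum_i\frac{T_0(y_i)}{T_1(y_i)} .
\]
The field $V$ is a positive multiple of
$\mathcal V=\sum_iy_i^2\prod_{k\ne i}(y_i-y_k)^{-1}\partial_{y_i}$.
Write $\langle\phi(y)\rangle$ for the mean of $\phi(\sum\lambda_iy_i)$ over the
simplex $\lambda_i\ge0$, $\sum\lambda_i=1$. The Hermite--Genocchi formula for
divided differences gives
\begin{equation}\label{eq:HG}
 \mathcal V\sum y_i=1,\qquad
 \mathcal V\sum e^{-ky_i}=-k\langle j(ky)\rangle,\qquad
 j(x)=\bigl(1-2x+\tfrac12x^2\bigr)e^{-x}.
\end{equation}
For $x\ge3$ we have $j(x)\le\min\{0.0241,\ 2.55e^{-3x/4}\}$.
For $x\ge5$, $j$ is positive and decreasing.

We first bound $\mathcal V\Sigma_0$. The function
$e^{y_2+y_3}\langle e^{-3y}\rangle$ is convex in $(y_1,y_2,y_3)$, and it is
bounded on the polyhedron $y_1\ge y_2\ge y_3\ge y_2/2$, $\sum y_i\ge5.93$.
Its maximum is therefore attained at a vertex. The vertices are
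proportional to $(1,0,0)$, $(1,1,1)$ and $(2,2,1)$, with values below
$0.107$, $0.139$ and $0.138$. By \eqref{eq:logs},
$\log T_0=\sum a_me^{-4my}$ with $a_1=2$, $a_2=-2$ and $|a_m|\le2m$.
Also $\Sigma_0<1.04$. Hence
\begin{equation}\label{eq:S0}
\begin{split}
 \mathcal V\Sigma_0&\ge-1.04\cdot8\cdot2.55\,
 \Bigl\langle e^{-3y}+\sum_{m\ge3}m^2e^{-3my}\Bigr\rangle\\
 &\ge-3.05\,e^{-y_2-y_3}.
\end{split}
\end{equation}

The leading part of $\mathcal V\Sigma_1$ is governed by
\[
 N:=\mathcal V\sum e^{y_i}-\sum e^{y_i}=-2+\sum_{n\ge2}\frac{M_n}{n!},
\]
where $M_n$ is the sum of all monomials of degree $n$ in $y_1,y_2,y_3$
other than the pure powers. Write $y=y_1$. The AM--GM inequality gives
\begin{gather*}
 M_2\ge2zy+z^2,\qquad M_3\ge2zy^2+3z^2y+2z^3,\\
 M_n\ge2zy^{n-1}+3z^2y^{n-2}+4z^3y^{n-3}\ge1.6y^n\qquad(n\ge4).
\end{gather*}
Consequently,
\[
 N-e^y\ge(1.95+0.47y)+(0.025y^4-0.5y^2)+(0.005y^5-0.007y^3)>0,
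\]
since the three groups are at least $2.8$, $-2.5$ and $0$.

It remains to bound the corrections. With $Q=e^{-4y}$,
\[
 2e^{-y}T_0/T_1=\frac{1+2Q+2Q^4+\cdots}{1+Q^2+Q^6+\cdots}
 =1+2Q-Q^2-2Q^3+\cdots\le1+2Q .
\]
Cauchy's estimate on $|Q|=\frac12$ bounds the $m$th coefficient by
$3\cdot2^m$. From this, \eqref{eq:logs} and \eqref{eq:HG} we obtain
\begin{align*}
 2\sum(T_0/T_1)(y_i)&\le\sum e^{y_i}+0.12,\\
 2\mathcal V\sum(T_0/T_1)(y_i)&\ge\mathcal V\sum e^{y_i}-6\cdot0.0241-0.015,\\
 \mathcal V\sum\log T_1(y_i)&\ge-1-\sum_{m\ge1}8m^2j(8.32m)\ge-1.038 .
\end{align*}
Since $\prod T_1(y_i)\ge8e^{-y_1-y_2-y_3}$ and $N>e^{y_1}>7.2$, it follows that
\[
 \mathcal V\Sigma_1\ge4e^{-y_1-y_2-y_3}\Bigl(N-0.038\sum e^{y_i}-0.285\Bigr)
 \ge3.38\,e^{-y_2-y_3}.
\]
Adding \eqref{eq:S0} proves the lemma.
\end{proof}

The Bain path is the family
\[
 L_s=L(a,a,\rho a),\qquad\rho=e^s,\quad a=(4/\rho)^{1/3},\quad0\le s\le\log2 .
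\]
It satisfies $L_0=\B$, $L_{\log2}=\F$ and $L_s^*=L_{\log2-s}$.

\begin{lemma}\label{lem:fourth}
If $\mu\le16.3$, then $\partial_s^4E_\kappa(L_s)>0$ for $0\le s\le\log2$.
\end{lemma}
\begin{proof}
By \eqref{eq:split} and the duality of the path, it suffices to show that
\[
 \int_1^\infty W_i\,\partial_s^4\theta_{L_s}\,dt>0\qquad(i=1,2).
\]
Put $x=\pi ta$, so that $3.95t\le x\le5t$. A vector $m\in\Gamma$ contributes
$e^{-y}$ to $\theta_{L_s}$, where $y=x(m_1^2+m_2^2+\rho m_3^2)$. Put
$v=3\partial_sy$. Then $-y\le v\le2y$ and $3\partial_sv=2y+v$. Differentiation
gives $81\,\partial_s^4e^{-y}=Pe^{-y}$, where
\[
 P=(v^2-3v-6y+3)^2-24y^2-(16y-13)v+30y-9\ge-56y^2 .
\]
If $m_3=0$, then $P=p(y):=y^4-6y^3+7y^2-y$. If $m_1=m_2=0$, then
$P=16p(y)$. Since $p(y)>0$ for $y\ge4.5$, we may discard all such vectors
except $(\pm1,0,0)$ and $(0,\pm1,0)$.

Put $u=\rho-1\in[0,1]$ and $X=xu^2$. The eight vectors
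$(\pm\frac12,\pm\frac12,\pm\frac12)$ have $y=y_0:=x(3+u)/4$ and $v=xu/2$. Hence
\[
 81\,\partial_s^4\theta_{L_s}\ge4x^2e^{-y_0}(G-T),
\]
where these eight vectors and the four retained above give
\[
 G=\frac{X^2}8-(4.5+3u)X+13.5+24u+14u^2-\frac{9+8u}x
 +e^{-x(1-u)/4}\,\frac{p(x)}{x^2},
\]
and $T=14\sum(y/x)^2e^{y_0-y}$ is summed over the remaining vectors.

We bound each term of $T$ using $x\ge3.95$ and $1\le\rho\le2$. The orbits of
\[
 (1,0,1),\qquad(\tfrac32,\tfrac12,\tfrac12),\qquad
 (\tfrac12,\tfrac12,\tfrac32),\qquad(1,1,1)
\]
contribute at most $3.22$, $0.75$, $0.32$ and $0.14$. The other vectors
have $k=|m|^2\ge19/4$, with $k\in\frac14\Z$. There are at most $13k$ of them
for each $k$, and each term is at most $4k^2e^{-x(k-3/4)}$. They contribute
less than $0.02$. All exponents $y-y_0$ are at least $5x/4$, so
$T\le4.5e^{-5(x-3.95)/4}$.

We estimate $G$ on four ranges.
\begin{itemize}
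\item For $x\le5$ we have $p(x)/x^2\ge-1.36$, so
$G\ge9.8+21.9u-8.5u^2-15u^3>8$.
\item For $5\le x\le16$, the last term of $G$ is at least $u^4(x^2-6x+6.8)$.
Minimizing the resulting quadratic in $X$ gives
$G\ge7.2+16.4u-8u^3-1.2u^4\ge7.2$.
\item For $16\le x\le28$, use $e^{-7(1-u)}\ge0.46u^4$ and $p(x)\ge0.65x^4$.
Then $G\ge0.424X^2-(4.5+3u)X+12.9+23.5u+14u^2>0.9$.
\item For $x\ge28$, drop the last term and minimize in $X$ to get $G\ge-62$.
\end{itemize}
Thus $G-T$ is positive for $t\le5.6$, at least $2.7$ for $2\le t\le3$, and
at least $-63$ everywhere. Moreover, $y_0/t\ge3.74$, and
$W_i(t)\ge e^{-16.3/t}W_i(t')$ for $t\le t'$. The lemma now follows from
\[
 2.7\int_2^3t^2e^{-3.74t-16.3/t}\,dt>10^{-6}>63\int_{5.6}^\infty t^2e^{-3.74t}\,dt .
\]
Here the first integrand is log-concave and exceeds $5\cdot10^{-7}$ at both
endpoints, and the second integral is elementary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
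Let $L\ne\F$ be a minimizer, and write $L=L(a,b,c)$ as in
Proposition~\ref{prop:ortho}. If $a<b<c$, then $VE_\kappa>0$ at $L$ by
Lemma~\ref{lem:V} and \eqref{eq:split}, which is impossible at a minimizer.

If $a<b=c$, consider the roots of $(x-a)(x-b)^2-\varepsilon x$ for small
$\varepsilon>0$. They are real and distinct, satisfy the hypotheses of
Lemma~\ref{lem:V}, and move along $-V$ as $\varepsilon$ increases. The energy
decreases, which is again impossible.

Hence $a=b$, and $L=L_s$ for some $s\in[0,\log2]$. The proof of
Proposition~\ref{prop:selling} showed that $S>3\cdot2^{-1/3}$. Together with
$\kappa S\le34$, this gives $\mu<16.3$, so Lemma~\ref{lem:fourth} applies.

Cubic symmetry makes $\sum vv^T$ scalar on each shell of $\B$ and $\F$.
Therefore $\partial_sE_\kappa(L_s)$ vanishes at both endpoints. The cubic
Hermite interpolant of $E_\kappa(L_s)$ at the endpoints is thus monotone,
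so it is at least $\min\{E_\kappa(\B),E_\kappa(\F)\}$. The interpolation error
is $s^2(s-\log2)^2/24$ times a value of the fourth derivative, and is
positive for interior $s$. Hence $s$ is an endpoint, and $L=\B$.
\end{proof}

\section{The transition and the main theorem}\label{sec:transition}
It remains to decide which cubic lattice has the lower energy. Put
$D=\theta_{\B}-\theta_{\F}$.

\begin{lemma}\label{lem:D}
$D(t)$ has the sign of $t-1$.
\end{lemma}
\begin{proof}
Poisson's formula gives $D(1/t)=-t^{3/2}D(t)$, so it suffices to treat
$t\ge1$. It also gives $D(1)=0$ and, after two differentiations,
$D''(1)=-\frac52D'(1)$. Put $\nu=2^{1/3}\pi$ and $G(t)=e^{\nu t}D(t)$. Then
\[
 G(1)=0,\qquad G''(1)=\bigl(2\nu-\tfrac52\bigr)G'(1).
\]
Keeping only the first two BCC shells, we have
\[
 G''(t)\ge8\alpha^2e^{\alpha t}+6\beta^2e^{-\beta t}
 -\nu^2\sum_{n\ge2}(n-1)^2N_ne^{-(n-1)\nu t},
\]
where $\alpha=\nu-3\cdot2^{-4/3}\pi$ and $\beta=2^{2/3}\pi-\nu<\nu$ are positive.
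At $t=1$, the positive terms add up to more than $2.7$, and the subtracted
term is less than $2.4$. The subtracted term decays faster, so $G''>0$ on
$[1,\infty)$. Hence $G'(1)>0$, and $G>0$ on $(1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:split},
\[
 2E_\kappa(\B)-2E_\kappa(\F)=\int_0^\infty W_1D\,dt=\int_1^\infty(W_1-W_2)D\,dt,
\]
and the last expression is the left side of \eqref{eq:root}. We conclude
as in \cite{LW}. By Lemma~\ref{lem:D}, this expression is negative at
$\mu=0$. It is positive at $\mu=1/4$, because $t-1/t>2\log t$ for $t>1$.
Moreover,
\[
 \frac d{d\mu}\Bigl(e^\mu\int_0^\infty W_1D\,dt\Bigr)
 =e^\mu\int_0^\infty\Bigl(1-\frac1t\Bigr)W_1D\,dt>0 .
\]
So $E_\kappa(\B)-E_\kappa(\F)$ has a single zero $\kappa_*$, which lies in
$(0,\sqrt\pi)$, and it changes sign there from negative to positive.
Proposition~\ref{prop:short} and Theorem~\ref{thm:two} now give the list of
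minimizers. The statement at density $\varrho$ follows from
$E_\kappa(\varrho^{-1/3}L)=\varrho^{1/3}E_{\kappa\varrho^{-1/3}}(L)$.
\end{proof}

\appendix
\section{Numerical comparisons for the shears}\label{app}
Here we prove the inequalities between the sums \eqref{eq:AB} that were
used in Section~\ref{sec:shear}. The first lemma removes their dependence
on $\kappa$. Write $\gamma=\gamma_1\ge1$, so that $\gamma_k^2=\gamma^2+k^2-1$, and put
\[
 \Omega(\ell,\ell')=e^{\ell-\ell'}\Bigl(\frac{4\ell+1}{4\ell'+1}\Bigr)^{1/2}.
\]

\begin{lemma}[Bessel ratios]\label{lem:bessel}
For $\ell'\ge\ell>0$ we have $B(\ell')\le\Omega(\ell,\ell')B(\ell)$.
Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma\le2.885$, $\ell\ge3.26$ and $\ell'\ge\max\{5.02,\ell+0.62\}$;
\item[(b)] $\gamma\le2.885$, $\ell\ge3.26$ and $\ell'\ge\max\{5.5,\ell+0.44\}$;
\item[(c)] $\gamma\le3.29$, $\ell\ge3.54$ and $\ell'\ge\ell+1.6$.
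\end{enumerate}
Then $A(\ell)>0$ and
\begin{equation}\label{eq:ratio}
 \frac{B(\ell')}{A(\ell)}\le\frac{\exp(4.5e^{-\ell'})}{1-4.2e^{-\ell}}\,\Omega(\ell,\ell').
\end{equation}
\end{lemma}
\begin{proof}
We have $e^xK_0(x)=\int_0^\infty e^{-xu}(u^2+2u)^{-1/2}du$. The integrand is
$u^{-1/2}e^{-(x+1/4)u}$ times an increasing function of $u$. By Chebyshev's
integral inequality, the mean of $u$ with this weight is at least
$2/(4x+1)$. So $e^x\sqrt{4x+1}\,K_0(x)$ decreases, and
\begin{equation}\label{eq:K}
 K_0(\gamma_k\ell')\le e^{-(\gamma_k-1)(\ell'-\ell)}\,\Omega(\ell,\ell')K_0(\gamma_k\ell).
\end{equation}
This proves the first assertion.

Put $\Delta=\gamma_2-\gamma$. For $\gamma\le3.29$ we have $\Delta\ge0.428$,
$\gamma_3-\gamma_2\ge0.62$, and $\gamma_{k+1}-\gamma_k\ge0.74$ for $k\ge3$.
For $\gamma\le2.885$ we have $\Delta\ge0.48$. Since $e^xK_0(x)$ decreases,
\[
 A(\ell)\ge(1-4.2e^{-\Delta\ell})K_0(\gamma\ell)>0,\qquad
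 B(\ell')\le(1+4.5e^{-\Delta\ell'})K_0(\gamma\ell').
\]
By \eqref{eq:K}, $B(\ell')/A(\ell)\le e^{\Phi(\gamma)}\Omega(\ell,\ell')$, where
\[
 \Phi(\gamma)=4.5e^{-\Delta\ell'}-\log(1-4.2e^{-\Delta\ell})-(\gamma-1)(\ell'-\ell).
\]
We must show that $\Phi(\gamma)\le\Phi(1)$.

As a function of $\gamma$, $\Delta$ satisfies $0<\Delta\Delta''\le2\Delta'^2$. Hence,
for decreasing $\phi$, the function $\phi(\Delta\ell)$ is convex in $\gamma$ wherever
$x\phi''(x)\ge2|\phi'(x)|$ at $x=\Delta\ell$. This condition holds for $e^{-x}$
when $x\ge2$, and for $-\log(1-4.2e^{-x})$ on its whole domain. Since
$\Delta\ell'>2$, the function $\Phi$ is convex.

As $\Phi(1)>0$, it suffices to show that $\Phi<0$ at the largest allowed
$\gamma$. There $\Phi$ is convex in $(\ell,\ell')$ and decreases in the directions
$(0,1)$ and $(1,1)$. So only the points
\[
 (3.26,5.02),\qquad(4.4,5.02),\qquad(5.06,5.5),\qquad(3.54,5.14)
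\]
need checking, the last one with $\gamma=3.29$. The values are less than
$-0.8$, $-0.05$, $-0.04$ and $-0.5$.
\end{proof}

\begin{lemma}[The first shear]\label{lem:first}
Assume \eqref{eq:polytope} and $\gamma\le2.885$. Define $\ell_{m,n}$ by
\eqref{eq:lmn}, and put $s_{m,n}=\sin^2\pi(m\psi_1+n\psi_2)$, where
$(\psi_1,\psi_2)\in\R^2\setminus\Z^2$. Then $A(\ell_{m,n})>0$ for all
$(m,n)\ne(0,0)$, and
\begin{equation}\label{eq:first}
 A(\ell_{1,0})s_{1,0}+A(\ell_{0,1})s_{0,1}
 -\sideset{}{'}\sum_{m+n\text{ even}}B(\ell_{m,n})s_{m,n}>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell_1\le\ell_2\le\ell_3\le\ell_4$ stand for
$\ell_{1,0},\ell_{0,1},\ell_{1,1},\ell_{1,-1}$, and put
\[
 d_1=\ell_3-\ell_1,\qquad d_2=\ell_3-\ell_2,\qquad d_3=\ell_4-\ell_3 .
\]
Since $\ell_{m,n}\ge\ell_1\ge2\pi/(\sqrt r\,(2.925-r))>3.26$, the first
assertion follows from Lemma~\ref{lem:bessel}.

We shall use $A$ and $B$ only through the two ratio bounds of that lemma.
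When all lengths are dilated, the hypotheses of these bounds persist and
the bounds improve. Dilating $(r,r',g)$ contracts all $\ell_{m,n}$ by a
common factor. It therefore suffices to estimate the bounds when
\[
 r'=2.925-r-1.28g .
\]
Put $a=rr'-g^2$, $r_3=2.925-3.28g$ and $r_4=2.925+0.72g$. Then
$(\ell_1,\dots,\ell_4)=\frac{2\pi}a(\sqrt r,\sqrt{r'},\sqrt{r_3},\sqrt{r_4})$.

\emph{Step 1: the lengths.}
For fixed $g$, the quantity $a$ increases with $r$. So $\ell_3$, $d_1$ and
$d_3$ decrease with $r$. On the other hand,
\[
 d_2=\frac{2\pi(r-2g)}{a(\sqrt{r_3}+\sqrt{r'})}
\]
increases with $r$, both for fixed $g$ and along the edge $r=3g$.

For fixed $r$, the quantity $d_3$ increases with $g$. Put $h=g/r\le1/3$.
Using $r/r'\ge0.37$ and $r/r_3\ge0.27$, we find
\begin{align*}
 r'\partial_g\log\ell_3&\ge1.28+2h-\frac{1.64}{1.37-0.74h}>0,\\
 r'\partial_g\log d_1&\le2.2-1.64\bigl(1+\sqrt{0.27}\bigr)<0,\\
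 r\,\partial_g\log d_2&\le-\frac2{1-2h}+\frac r{r'}\Bigl(\frac{1.28+2h}{1-h^2}+1.14\Bigr).
\end{align*}
The last expression is negative for $r\le1.29$, because then
$r'/r\ge1.267-1.28h$, while $(1-2h)/(1-h^2)\le1-1.5h$.

Table~\ref{tab} divides the admissible pairs $(r,g)$ into eight cells.
By these monotonicities, each length has its minimum over a cell at one
corner:
\begin{itemize}
\item for $\ell_3$ and $d_3$, take the least $g$, and then the largest $r$;
\item for $d_2$, take the least $r$, and then the largest $g$;
\item for $d_1$, take the largest $g$, and then the largest $r$.
\end{itemize}
In the last two cells, the corner for $d_1$ lies on $r=r'$ and has
$r<1.29$; for larger $r$ one uses $d_1\ge d_2$. Substitution gives the lower
bounds in the table.

\begin{table}[ht]
\small\centering\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{cc|cccc|ccc|c}
$r$&$g$&$\ell_3$&$d_1$&$d_2$&$d_3$&$U_1$&$U_2$&$\omega$&$\det$\\\hline
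$[.79,1]$&$[0,.1]$&5.58&2.15&.776&0&.143&.491&1&.18\\
$[.79,1]$&$[.1,.2]$&5.66&1.95&.589&.42&.162&.590&.641&.11\\
$[.79,.9]$&$\ge.2$&6.09&2.01&.441&.99&.140&.669&.351&.41\\
$[.9,1]$&$\ge.2$&5.80&1.60&.508&.94&.215&.635&.370&.27\\
$[1,1.12]$&$[0,.2]$&5.31&1.66&.827&0&.227&.483&1&.16\\
$[1,1.12]$&$\ge.2$&5.58&1.14&.585&.91&.343&.597&.382&.06\\
$\ge1.12$&$[0,.28]$&5.02&1.13&.871&0&.384&.486&1&.03\\
$\ge1.12$&$\ge.28$&5.67&.826&.709&1.40&.463&.521&.227&.04
\end{tabular}
\medskip
\caption{Lower bounds for $\ell_3,d_1,d_2,d_3$; the resulting upper bounds
$U_1,U_2,\omega$; and a lower bound for the determinant of
\eqref{eq:form}.}\label{tab}
\end{table}

The same monotonicities show that $\ell_3$ is largest on the edge $r=3g$.
There $a\ge1.29$ and $r_3\le2.062$. Altogether,
\begin{equation}\label{eq:ranges}
 5.02\le\ell_3\le7,\qquad d_1,d_2\ge0.44,\qquad
 \ell_2\le1.645\,\ell_1,\qquad\ell_3\le1.925\,\ell_1 .
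\end{equation}

\emph{Step 2: the distant columns.}
Put $X_i=|\sin\pi\psi_i|$. We have
\[
 s_{m,0}\le m^2X_1^2,\qquad s_{0,n}\le n^2X_2^2,\qquad
 s_{m,n}+s_{m,-n}\le2m^2X_1^2+2n^2X_2^2 .
\]
Apply these to all terms of the sum in \eqref{eq:first} except $(1,\pm1)$.
Fix $i\in\{1,2\}$, write $\ell=\ell_i$ and $d=d_i$, and collect the coefficient
of $X_i^2$. Relabel the indices so that $m\ge1$ multiplies $\psi_i$ and $\pm n$,
with $n\ge0$, multiplies the other phase. Let $\ell'$ be the smaller of the
two corresponding lengths.

Since $\ell_1^2+\ell_2^2-\ell_3^2\le\frac23\ell_1^2$, we have
\[
 \ell'^2\ge\begin{cases}
 n^2\ell_3^2+(m-n)(m+n/3)\,\ell^2,&m\ge n,\\
 m^2\ell_3^2+(n-m)(n+m/3)\,\ell_1^2,&n\ge m.
 \end{cases}
\]
Weight $\Omega(\ell,\ell')$ by $m^2$ if $n=0$, and by $2m^2$ otherwise.
By \eqref{eq:ranges}, the pairs $(2,0)$, $(2,2)$, $(3,1)$, $(1,3)$ contribute
at most
\[
 2.89e^{-\ell},\qquad5.77e^{-\ell-2d},\qquad0.91e^{-\ell},\qquad0.0146 .
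\]
For the last two we used $\ell'\ge2.77\ell$ and $\ell'\ge\ell+4.66$.

For $(4,0)$, $(3,3)$, $(4,2)$, $(2,4)$, $(5,1)$, $(1,5)$, the difference
$\ell'-\ell$ is at least $9.7$, $10.4$, $10.8$, $9.5$, $12.6$, $10.4$. It is at
least $13$ for the other pairs with $m,n\le5$. In general it is at least
$3.07\max\{m,n\}-5.4$, because $g\le\sqrt{rr'}/3$. All these terms together
contribute less than $0.005$.

Every $\ell'$ here satisfies condition (a) of Lemma~\ref{lem:bessel}, and
$\exp(4.5e^{-\ell'})<1.01$. After these columns have been subtracted,
the coefficient of $X_i^2$ in \eqref{eq:first} is therefore at least
\[
 A_i:=\frac{1-\varepsilon}{1-4.2e^{-\ell}}\,A(\ell),\qquad
 \varepsilon=(8.1+6e^{-2d})e^{-\ell}+0.02<\frac12 .
\]

\emph{Step 3: the nearest columns.}
By the table, $(\ell_i,\ell_3)$ satisfies condition (a) or (b). Also,
\[
 \Omega(\ell,\ell+d)\le\exp\Bigl(-d-\frac d{2\ell+d+1/2}\Bigr).
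\]
With \eqref{eq:ratio} and \eqref{eq:ranges}, this gives
$B(\ell_3)\le U(\ell_3,d_i)A_i$, where
\[
 U(\lambda,d)=\frac{\exp(4.5e^{-\lambda}-1.07d)}{0.98-(8.1e^d+6e^{-d})e^{-\lambda}} .
\]
Since $\varepsilon<1/2$, the value of $U$ increases when $d_i$, and then
$\ell_3$, is lowered to its tabulated bound. This gives the columns $U_1$
and $U_2$. Similarly, $B(\ell_4)\le\omega B(\ell_3)$, where $\omega$ is
$e^{-1.06d_3}$ at the tabulated $d_3$, rounded up.

Finally, $s_{1,1}\le(X_1+X_2)^2$ and $s_{1,1}+s_{1,-1}\le2X_1^2+2X_2^2$.
So the left side of \eqref{eq:first} is at least $B(\ell_3)$ times
\begin{equation}\label{eq:form}
 (U_1^{-1}-1-\omega)X_1^2+(U_2^{-1}-1-\omega)X_2^2-2(1-\omega)X_1X_2 .
\end{equation}
In every row of the table, this form has positive diagonal entries and
positive determinant.
\end{proof}

\begin{lemma}[The second shear]\label{lem:second}
Assume \eqref{eq:az} and $\gamma\le3.29$, and put $\ell=\pi\sqrt{\alpha+\zeta}$.
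Then $A>0$ on $[\ell,\infty)$, and
\[
 2\sum_{m\in\Z,\,n\ge1}n^2B\bigl(2\pi\sqrt{\alpha m^2+\zeta n^2}\bigr)<A(\ell).
\]
\end{lemma}
\begin{proof}
We have $\ell\ge3.54$. Let $\ell'=2\pi(\alpha m^2+\zeta n^2)^{1/2}>5.5$. If $m=0$, then
\[
 \ell'-\ell\ge\pi\sqrt{0.78}\,(2n-\sqrt2)>1.6 .
\]
If $m\ne0$, then $\ell'\ge2\ell$, and so
\[
 \ell'-\ell\ge\ell'/2\ge\pi(0.22+0.27m^2+0.78n^2)^{1/2}.
\]
In $\sum n^2e^{\ell-\ell'}$, the terms with $m=0$ contribute less than $0.201$.
Those with $m\ne0$ contribute less than $0.088$ for $n=1$, and less than
$0.047$ for $n\ge2$. By Lemma~\ref{lem:bessel}(c), $A$ is positive on
$[\ell,\infty)$, and the ratio of the two sides is at most
$2\cdot0.34\cdot1.02/0.878<0.8$.
\end{proof}

\end{document}
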